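# Ergodicity and the zero-temperature limit of the strongly-interacting trap model in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Head's strongly-interacting trap model on the infinite lattice $\mathbb Z^d$, for every $d\ge1$ and every interaction strength $z>0$. We prove that at each temperature $T>0$ it has a unique stationary state, which attracts every initial configuration. As $T\to0$ the stationary barriers become independent, with the prior distribution cut off at the Bak–Sneppen threshold $b_c$. Aging is interrupted sharply at times $e^{(b_c+o(1))/T}$. At earlier times we find the limiting two-time correlation function, and show that a dynamical susceptibility diverges on approach to $b_c$. In one dimension we prove that the zero-temperature limit ages in event time.

## 1 Introduction

Trap models describe a glass by thermally activated escape from wells of random depth. In Bouchaud's model [1], exponentially distributed barriers leave the system without a stationary state below a glass temperature.

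Head [2] added a strong interaction, in which each hop also redraws the barriers of $z$ other subsystems on average. In mean field he found a stationary solution at every $T>0$, tending to a step function as $T\to0$. He observed that a finite system reduces in this limit to the Bak–Sneppen model [3], and concluded that zero temperature is a critical point in all dimensions. On the lattice, his evidence for stationarity came from one dimensional simulations. He left open whether the limits of zero temperature and infinite volume can be exchanged, and whether the apparent aging at $T=0^+$ is real. Related thermal models were treated numerically or in mean field in [4–6].

The rigorous lattice theory concerns $T=0$. Meester and Znamenski [7, 8] reduced the stationary state of the Bak–Sneppen ring to the equality of certain avalanche thresholds. Hénard [9] recently proved this equality for nearest-neighbour updates on $\mathbb Z^d$. He deduced that on large tori the stationary barriers become independent, with the prior distribution conditioned to exceed $b_c$. These results set $T=0$ before the volume is taken to infinity. They do not apply to the infinite system at $T>0$, where many avalanches run at once and disturb each other. We know of no previous proof that this system has a stationary state at low temperature.

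Here we treat the infinite system at positive temperature. The starting point is that the model becomes monotone when each barrier is replaced by its age. Section 2 sets up this description and states the estimates we need. Section 3 derives the four main results, and section 4 lists what remains open. The longer derivations are in the appendices.

## 2 Definition of the lattice model and its description by ages

### 2.1 The model

Each site $x\in\mathbb Z^d$ carries a barrier $b_x$ and *hops* at rate $e^{-b_x/T}$. A hop at $x$ *renews* $x$, and renews each neighbour independently with probability $q=z/2d$, where $0<z\le 2d$. A renewed site draws a new barrier from $\rho(b)=e^{-b}$.

This is the continuous-time form of the lattice model of [2], in units where the $z=0$ glass temperature is $T=1$. The rates are at most one, so in a finite time each site is influenced by finitely many others, and the process is the limit of its versions in finite boxes. An infinite initial barrier is allowed; such a site is frozen until it is renewed. We write $K=2d+1$ and $\bar T=\min(T,1)$.

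A *quench* renews all sites at once. Unless stated otherwise, the system is quenched at time $0$. Then $\omega(t)$ denotes the hopping rate per site, and $C(t_2,t_1)$ the probability that the origin is not renewed during $(t_1,t_2]$. Head words the definition of $C$ in terms of hops, but his zero-temperature calculation counts all renewed sites, as we do.

### 2.2 Ages and clusters

The *age* $a_x(t)$ is the time since $x$ was last renewed. The likelihood of a history of hops and renewals factorises over the barriers drawn. Given this history, the current barriers are therefore independent, with densities $\pi_{a_x}$, where

$$\pi_a(b)\propto \exp\left(-b-a\,e^{-b/T}\right).\tag{1}$$

A site of age $a$ thus hops at rate $h(a)=\int e^{-b/T}\pi_a(b)\,db$. The function $h$ is decreasing, since $-h'$ is a variance.

With $I_\alpha=\int_0^1u^\alpha e^{-au}du$ we have $h=I_T/I_{T-1}$. Also $TI_{T-1}=e^{-a}+aI_T$ and $e^{-a}\le(T+1)I_T$. Hence

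$$\frac{\bar T}{a+2}\le h(a)\le\frac Ta .\tag{2}$$

Place independent Poisson *points* in time at each site. Each point carries a random renewal set, as in section 2.1, and a *window* $r>0$. Points with $r\ge a$ occur at rate $h(a)$. Declaring a point to be a hop when its window is at least the current age of its site reproduces the age dynamics. For other initial conditions, a site has age $\infty$ and uses its own exponential clock until its first renewal.

A point at $(x,t)$ is a hop as soon as $[t-r,t)$ contains *any* renewal of $x$. Define the *cluster* of a renewal, or of a hop, to be all the hops that it generates by repeated use of this rule. A hop belongs to its own cluster. Two facts follow.

* Clusters are determined by the later points, and their members are hops whatever else happens in the system.
* After a quench, the set of hops is the union of the clusters of the initial renewals.

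This is an additive construction in the sense of Harris [10]. Ages play the role of the locking thresholds used at $T=0$ by Meester and Znamenski [8]. The monotonicity that comes from a decreasing hazard rate is familiar from renewal contact processes [11].

Consider the cluster of a hop at the origin at time $0$. Let $n(t)$ be its number of hops up to time $t$, and $\xi(t)$ the connected set of sites they renew. Let $R(t)$ be the largest first coordinate in $\xi(t)$. The *short cluster* with cut-off $\Lambda$ uses, after its start, only points with $r\le\Lambda$. Its size up to time $t$ is $n^\Lambda(t)$, and its total size is $n^\Lambda$.

At the $m$th hop of a cluster, at most $Km$ sites have been renewed. Every later hop lies in the cluster of a fresh renewal of one of these sites at that moment. The strong Markov property gives

$$E\big(n^\Lambda(t)-m\big)_+\le Km\,P(n^\Lambda\ge m)\,E\,n^\Lambda(t).\tag{3}$$

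Restarting instead when more than $m$ sites have been renewed gives

$$E|\xi(t)|\le(m+K)\big(1+P(|\xi(t)|>m)\,E|\xi(t)|\big).\tag{4}$$

These means are finite for finite $t$, by comparison with a branching process.

### 2.3 Avalanches at $T=0^+$

In the Bak–Sneppen dynamics the site with the lowest barrier hops. A *$b$-avalanche* starts with a hop at the origin, all other sites being frozen, and runs until all barriers exceed $b$. Let $n_b$ be its number of hops and $\xi_b$ the set of renewed sites. Put

$$D(b)=En_b,\qquad \chi(b)=E|\xi_b|,\qquad \theta(b)=P(|\xi_b|=\infty),$$

and define $b_c=\sup\{b:\chi(b)<\infty\}$.

An avalanche with finite range ends almost surely. Indeed, while at most $m$ sites have been renewed, any $m$ consecutive hops that draw only barriers above $b$ will end it.

**Lemma 1.** *Start from a hop at the origin with all other sites frozen, or from a quench of a finite box. Let $T\to0$ with $T\ln t\to b\in(0,\infty)$. There is a coupling, independent of $b$, with the following property for each $m$. With probability tending to one, the first $m$ hops made before time $t$ are the first $m$ hops that the Bak–Sneppen dynamics makes before all barriers exceed $b$. If either list is shorter than $m$, the two lists agree.*

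*Proof.* Use the same successive renewal sets and barrier draws in both systems. The finitely many barriers involved are almost surely distinct and different from $b$. At each step the lowest barrier $b'$ hops with probability tending to one, after a wait $e^{(b'+o(1))/T}$. ∎

**Lemma 2.** *We have $0<b_c<\infty$, and $\theta(b)>0$ for $b>b_c$. For $b<b_c$,*

$$D(b)=\exp\int_0^b\chi<\infty,\qquad \chi(b)\ge\frac1{b_c-b}.\tag{5}$$

We do not claim this lemma as new for $z=2d$. In that case the positivity of $\theta$ is Hénard's theorem [9], and the formula for $D$ goes back to [12, 13, 8]. We need all $z>0$, so Appendix A gives a full proof. Its argument for $\theta>0$ differs from that of [9].

### 2.4 Two estimates at positive temperature

The first estimate controls timescales below $e^{b_c/T}$.

**Lemma 3.** *Fix $0<b<b_c$ and put $\Lambda=e^{b/T}$. As $T\to0$, $En^\Lambda$ stays bounded, and*

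$$\lim_{m\to\infty}\limsup_{T\to0}E[n^\Lambda;n^\Lambda>m]=0 .$$

*Proof.* Each hop of a short cluster comes within time $\Lambda$ of an earlier one. So $n^\Lambda\ge m$ implies $n(m\Lambda)\ge m$, and Lemma 1 gives $\limsup P(n^\Lambda\ge m)\le P(n_b\ge m)$.

Since $D(b)<\infty$, we have $mP(n_b\ge m)\to0$. Choose $m$ with $KmP(n_b\ge m)<1/2$. Then (3) gives $En^\Lambda\le2m$ for small $T$. Applying (3) again with larger $m$ gives the second claim. ∎

The second estimate shows that one sufficiently successful cluster scale is enough to bound the ages at all times.

**Lemma 4.** *For $0<p\le1$ and $0<\eta\le1/2$ there is an integer $w=w(p,\eta)$ with the following property. Suppose $P(R(\sigma)\ge L_0)\ge p$ for some $\sigma\ge2$ and $L_0\ge1$. Put*

$$L_k=(3/2)^kL_0,\qquad \sigma_k=\sigma\, e^{54w/(\bar TL_0)}(5w)^kk!,\qquad s_k=2\sigma_k\lceil(3L_k)^d\rceil .$$

*Then*

$$P(R(\sigma_k)\ge L_k)\ge p(1-\eta)\quad\text{for all }k.\tag{6}$$

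*Moreover, let $t\ge3s_k$, and let $l$ be the largest index with $3s_l\le t$. For any initial condition,*

$$P(a_x(t)>s_k)\le\delta_k+\max_{|y-x|_\infty\le3L_l}P(y\text{ is not renewed by time }s_l).\tag{7}$$

*Here $\delta_k=\sum_{j\ge k}\exp\big(-c\bar T(3/2)^j/(j+1)\big)$, with $c=c(d,p,w)>0$.*

The proof is in Appendix B and uses nothing from section 2.3.

## 3 The model in finite dimensions

### 3.1 Existence and uniqueness of the stationary solution

**Theorem 1.** *For all $d\ge1$, $z>0$ and $T>0$ there is exactly one stationary distribution $\mu_T$ with finite barriers. From any initial configuration with at least one finite barrier, the law of the barriers in any finite set converges in total variation to that under $\mu_T$. After a quench, $\omega(t)\to\omega_\infty>0$ and $C(t_w+t,t_w)\to C_\infty(t)$ as $t_w\to\infty$. The function $C_\infty$ decays faster than any power.*

Thus an arbitrarily small $z$ removes the glass transition. The theorem includes both initial conditions simulated in [2], the quench and the single seed.

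*Proof. Construction.* Let $a^M_x(t)$ be the age in a system quenched at time $t-M$ and driven by the same points. It increases with $M$ to a limit $a^*_x(t)$, whose law does not depend on $x$ or $t$.

Lemma 4 applies with $p=q$, $L_0=1$ and $\sigma=2$. For a quench the last term in (7) vanishes. Whenever Lemma 4 applies, we therefore have

$$P(a^*_0>s_k)\le\delta_k .\tag{8}$$

So $a^*_0$ is finite. The rate $\omega(t)=Eh(a_0(t))$ decreases to $\omega_\infty=Eh(a_0^*)>0$, and $C_\infty(t)=P(a_0^*>t)$. This tail decays faster than any power, because $\ln s_k=O(k\ln k)$ while $\ln(1/\delta_k)$ grows exponentially. Define $\mu_T$ by drawing independent barriers from $\pi_{a_x^*}$.

*Ages are tight for any initial condition.* Since $\int h=\infty$, a site that has been renewed hops infinitely often. Hence $P(R(\sigma)\ge1)\to1$ as $\sigma\to\infty$. Given $\eta$, we may apply Lemma 4 with $p=1-\eta$ and $L_0=1$. We do this with the same $\sigma_k$ in dimension $d$ and in the one dimensional model with the same $q$.

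Some site $x_0$ hops at a finite stopping time. Restrict its cluster to a lattice geodesic through $x_0$ and $y$. By the one dimensional case of (6), if $|y-x_0|_1\le L_k$ then $y$ is renewed within a further time $\sigma_k$ with probability at least $1-2\eta$.

Fix $x$. For a suitable fixed $j$ and all large $l$, the sites in (7) satisfy $|y-x_0|_1\le L_{l+j}$. Also $\sigma_{l+j}/s_l\to0$. So $\limsup_tP(a_x(t)>s_k)\le\delta_k+2\eta$ for every $x$, and therefore

$$\lim_{s\to\infty}\ \sup_y\ \limsup_{t\to\infty}P(a_y(t)>s)=0.\tag{9}$$

*Loss of memory.* Let $\alpha<M\le t$ and $s>0$. For $u\in[t-M,t]$, let $W(u)$ be the set of sites whose renewal at time $u$ would, directly or through its cluster, renew $x$ during $[t-\alpha,t]$. This set is determined by the points after $u$. If $a_x^M(t)\le\alpha$, then $W(u)$ is non-empty throughout $[t-M,t]$.

Scan backwards from $t$ for the first point $(y,u)$ with $y\in W(u)$ and window at least $s$. Such points occur at rate at least $h(s)$ while $W$ is non-empty. If the point found is a hop, then $a_x(t)\le\alpha$. It is a hop unless $a_y(u-)>s$, and the choice of $(y,u)$ is independent of everything earlier. Hence

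$$P\big(a_x^M(t)\le\alpha<a_x(t)\big)\le e^{-Mh(s)}+\int P\big(a_y(t-v)>s\big)\,\nu(dy,dv),\tag{10}$$

where $\nu$ is a sub-probability measure on $\mathbb Z^d\times[0,M]$ that does not depend on $t$.

In the other direction, only finitely many sites can influence $x$ during $[t-M,t]$. By (9), with probability tending to one as $t\to\infty$, they have all been renewed before $t-M$. In that case $a_x(t)\ge a_x^M(t)$.

Now let $t\to\infty$, then $M\to\infty$, then $s\to\infty$. By (9) and (10), the joint law of finitely many ages converges to that of $a^*$. By (1) and Scheffé's lemma, the barriers converge in total variation. The limit is stationary because the process is Feller, and it is unique because it attracts every configuration of finite barriers. ∎

### 3.2 Solution at the critical point $T=0^+$

**Theorem 2.** *Let $T\to0$ with $T\ln t\to\beta\in(0,\infty]$. The choice $t=\infty$, meaning the stationary state, is allowed. Put $\gamma=\min(\beta,b_c)$. Then*

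$$T\ln a_0(t)\to\gamma\ \text{ in probability},\qquad T\ln\omega(t)\to-\gamma .$$

*The barriers in any finite set converge in total variation to independent variables with density*

$$e^{-(b-\gamma)}\,\mathbf 1_{\{b>\gamma\}} .\tag{11}$$

For $t=\infty$ this is the lattice counterpart of Head's mean field step function, together with $\omega_\infty=e^{-(b_c+o(1))/T}$. For $z=2d$ it is the same law that Hénard [9] obtains by taking $T\to0$ first, sampling at hops, and then enlarging the torus. The two orders of limits therefore agree.

*Proof. Upper bound on the ages.* Fix $b>b_c$. An infinite avalanche travels any distance $L_0$ in one of the $2d$ coordinate directions. By symmetry and Lemmas 1 and 2,

$$P\big(R(e^{b/T})\ge L_0\big)\ge\theta(b)/4d\qquad\text{for small }T .$$

Apply Lemma 4 with $p=\theta(b)/4d$ and $\eta=1/2$. Note that $w$ does not depend on $L_0$. Take the smallest $k$ with $(3/2)^k\ge T^{-2}$. Then $\delta_k\to0$ and $T\ln s_k\to b+54w/L_0$.

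Since $b>b_c$ and $L_0$ are arbitrary, (8) shows that $P(a_0^*>e^{b'/T})\to0$ for every $b'>b_c$. The upper bound follows from $a_0(t)\le\min(t,a_0^*(t))$. By (2) it also gives $\liminf T\ln\omega(t)\ge-\gamma$.

*Lower bound on the ages.* Fix $b<b_c$ and put $\Lambda=e^{b/T}$. Call the initial renewals, and the points with window above $\Lambda$, *sources*. Tracing any hop backwards shows that it lies in the short cluster of a source. Up to time $t$ there are on average $1+th(\Lambda)$ sources per site. Since $\omega$ is non-increasing, translation invariance gives

$$\omega(t)\le\frac1t\int_0^t\omega\le\Big(\frac1t+\frac T\Lambda\Big)En^\Lambda .\tag{12}$$

By Lemma 3, and letting $b\uparrow b_c$, we obtain $\limsup T\ln\omega(t)\le-\gamma$. For $0<\gamma'<\gamma$ and $\alpha=e^{\gamma'/T}$, it follows that

$$P(a_0(t)\le\alpha)\le K\alpha\,\omega(t-\alpha)\to0 .$$

*Barriers.* If $T\ln a\to\gamma$, the density (1) converges in $L^1$ to (11). The barriers are independent given the ages, which completes the proof. ∎

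### 3.3 Interruption of aging

Head estimated the interruption time as $e^{b_c/T}$ by dimensional analysis of the mean field equation. On the lattice there is a sharp transition at this scale. Define

$$\Delta(t_w)=\sup_{t>0}\big|C(t_w+t,t_w)-C_\infty(t)\big| .$$

**Theorem 3.** *Let $T\to0$ with $T\ln t_w\to\beta>0$. Then $\Delta(t_w)\to1$ if $\beta<b_c$, and $\Delta(t_w)\to0$ if $\beta>b_c$.*

*Proof.* Suppose $\beta>b_c$. Apply (10) to a system quenched in the remote past, with $\alpha=t$ and $M=t_w+t$. Uniformly in $t$,

$$0\le C_\infty(t)-C(t_w+t,t_w)\le e^{-t_wh(s)}+P(a_0^*>s).$$

Take $s=e^{b/T}$ with $b_c<b<\beta$. Both terms vanish, by (2) and Theorem 2.

Suppose $\beta<b_c$, and take $t=e^{b/T}$ with $\beta<b<b_c$. Then $C_\infty(t)\to1$ by Theorem 2, while $C(t_w+t,t_w)\to D(\beta)/D(b)$ by (14) below. This ratio vanishes as $b\uparrow b_c$, by (5). ∎

### 3.4 Aging in the $T=0^+$ limit

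Let $T\to0$ with $T\ln t_i\to\beta_i$, where $0<\beta_1<\beta_2<b_c$. Appendix C proves that, for every finite set $A$,

$$P\big(\text{no site of }A\text{ is renewed in }(t_1,t_2]\big)\to\exp\Big(-\int_{\beta_1}^{\beta_2}E|A-\xi_b|\,db\Big),\qquad \int_0^{t_1}\omega\to\int_0^{\beta_1}D .\tag{13}$$

Here $A-\xi_b$ is the set of differences. The second limit is the gap equation of [12] in integrated form.

The *event time* is the mean number of hops per site, $\int_0^t\omega$. The *dynamical susceptibility* is $\chi_4=\sum_x\mathrm{Cov}(Y_0,Y_x)$, where $Y_x$ indicates that $x$ is not renewed in $(t_1,t_2]$.

**Theorem 4.** *In the limit above,*

$$C(t_2,t_1)\to C_0=\frac{D(\beta_1)}{D(\beta_2)},\qquad \liminf\chi_4\ge\frac{C_0^2\ln(1/C_0)}{b_c-\beta_1}.\tag{14}$$

*If instead the two event times $\tau_w>0$ and $\tau_w+\tau$ are held fixed as $T\to0$, then $C$ again has a limit $C_0$. In one dimension it satisfies*

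$$\Big(1+\frac{\tau}{\tau_w}\Big)^{-4}\le C_0\le\Big(1+\frac{\tau}{1+\tau_w}\Big)^{-1}.\tag{15}$$

*The upper bound holds in every dimension.*

At a fixed value of $C_0$, the correlation volume in (14) diverges as the interruption time is approached. By (15), the relaxation time in one dimension is proportional to $\tau_w$ for arbitrarily large $\tau_w$. The aging observed in [2] is therefore not a transient.

*Proof.* The first limit in (14) follows from (13) with $A=\{0\}$, and (5).

Each $Y_x$ is a decreasing function of the Poisson points, so all the covariances are non-negative by the Harris–FKG inequality [14]. By (13),

$$\mathrm{Cov}(Y_0,Y_x)\to C_0^2\Big[\exp\int_{\beta_1}^{\beta_2}E|\xi_b\cap(\xi_b-x)|\,db-1\Big].$$

Summing over $x$ and using Fatou's lemma,

$$\liminf\chi_4\ge C_0^2\int_{\beta_1}^{\beta_2}E|\xi_b|^2\,db\ge C_0^2\,\chi(\beta_1)\ln(1/C_0).$$

Now (5) gives the second part of (14).

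Since $D\ge\chi/K$, (5) shows that $\tau(b)=\int_0^bD$ maps $[0,b_c)$ bijectively onto $[0,\infty)$. By (13) and monotonicity, fixing the event times fixes $\beta_1$ and $\beta_2$. So $C_0$ is given by (14).

As a function of event time, $D$ starts at $1$ and has derivative $\chi\ge1$, which is non-decreasing. Hence

$$D(\beta_1)\le\chi(\beta_1)(1+\tau_w),\qquad D(\beta_2)\ge D(\beta_1)+\chi(\beta_1)\,\tau .$$

These give the upper bound in (15).

For $d=1$, two independent avalanche ranges $\xi,\xi'$ are intervals containing $0$. When $|\xi|\ge|\xi'|$,

$$\sum_{y\in\xi'}|\xi\cap(\xi-y)|=\sum_{y\in\xi'}(|\xi|-|y|)\ge\tfrac12|\xi||\xi'| .$$

By symmetry, $E[\,|\xi||\xi'|\,;|\xi|\ge|\xi'|\,]\ge\chi^2/2$. Equation (A1) of Appendix A then gives $\chi'\le\frac34\chi^2$. Therefore

$$(D/\chi)'=D\,(1-\chi'/\chi^2)\ge D/4 ,$$

and so $D/\chi\ge\tau(b)/4$. This says that $d\ln D/d\ln\tau\le4$, which is the lower bound in (15). ∎

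## 4 Conclusions

The strongly-interacting trap model on $\mathbb Z^d$ is ergodic at every positive temperature. As $T\to0$ it ages up to times $e^{(b_c+o(1))/T}$, and then settles with its barriers cut off exactly at the threshold for infinite avalanches. This establishes on the lattice, in every dimension, the picture that [2] derived in mean field. It also extends the zero-temperature stationary law of [9] to the limit taken through positive temperatures in infinite volume.

Several questions remain. We have treated only the exponential prior, and we have not determined the $o(1)$ correction to the interruption time. The bounds (15) do not show that a single aging exponent exists, as proposed in [2]. We have not decided whether event-time aging occurs for $d\ge2$, nor addressed the aging within single avalanches reported in [15].

## Appendix A. Derivation of Lemma 2

When a $b$-avalanche ends, the barriers on $\xi_b$ are independent with law $b+\mathrm{Exp}(1)$. So, as $b$ increases and while $\xi_b$ is finite, each of its sites at rate one adds an independent $b$-avalanche centred on itself. This is the usual avalanche hierarchy [7, 13].

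**Below $b_c$.** The hierarchy gives

$$E\min(n_b,m)\le1+\int_0^b\chi(b')\,E\min(n_{b'},m)\,db' .$$

Gronwall's inequality shows that $D$ is finite. Then $D=1+\int\chi D$, which is the first formula in (5). Similarly $\chi$ is locally absolutely continuous. With $\xi,\xi'$ independent copies of $\xi_b$, almost everywhere

$$\chi'=E\sum_{x\in\xi}|(x+\xi')\setminus\xi|=\chi^2-E\sum_{y\in\xi'}|\xi\cap(\xi-y)|\le\chi^2 .\tag{A1}$$

**Non-triviality.** Each hop creates on average at most $K(1-e^{-b})$ barriers below $b$. Comparison with a branching process gives $b_c>0$.

Let $G_m(b)=P(|\xi_b|>m)$. An avalanche either ends or exceeds range $m$ after finitely many hops. So Lemma 1 gives $P(|\xi(e^{b/T})|>m)\to G_m(b)$.

Use (6) with $p=q$, $\eta=1/2$, $L_0=1$ and $\sigma=2$. For fixed $k$ we have $T\ln\sigma_k\to54w$. Hence $G_m(b)\ge q/2$ for all $m$ when $b>54w$, and $b_c<\infty$.

**A lower bound on the tail.** For $b>b_c$, Fatou's lemma gives $E|\xi(e^{b/T})|\to\infty$. Dividing (4) by this mean yields

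$$G_m(b)\ge\frac1{m+K}.\tag{A2}$$

The hierarchy jumps at rate at most $m$ while $|\xi_b|\le m$, so $G_m$ is Lipschitz in $b$. Thus (A2) also holds at $b_c$, and $\chi=\sum_{m\ge0}G_m$ diverges as $b\uparrow b_c$. Integrating (A1) gives the second formula in (5).

**Infinite avalanches.** Fix $m\ge1$ and write $u=G_m(b)$. Adding an avalanche with more than $m$ sites makes the total range exceed $m$. Hence

$$u'\ge u\,E\big[\,|\xi_b|\,;|\xi_b|\le m\big]\ge u\sum_{k\ge1}(G_k-u)_+ .\tag{A3}$$

For $b\ge b_c$, (A2) bounds the sum below by $\ln(c_0/u)$, where $c_0=1/(e(K+1))$. So $v=\ln(c_0/u)$ satisfies $v'\le-v$. Integrating over an interval of length $\delta>0$ gives

$$G_m(b_c+\delta)\ge c_1m^{-\alpha},\qquad\alpha=e^{-\delta}<1 .$$

Here and below, the constants $c_i>0$ do not depend on $m$.

Now insert this bound into (A3) for $b\ge b_c+\delta$. While $u\le c_1/2$, at least $\frac12(c_1/2u)^{1/\alpha}$ indices $k$ have $G_k\ge2u$. So $u'\ge c_2u^{2-1/\alpha}$, that is, $(u^{1/\alpha-1})'\ge c_3$. Therefore $G_m(b_c+2\delta)\ge c_4$ for all $m$, and $\theta(b_c+2\delta)>0$. ∎

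## Appendix B. Derivation of Lemma 4

**Growth.** This step adapts the geometric growth argument of [7] to positive temperature. Suppose $P(R(\sigma)\ge L)\ge p'$ with $\sigma\ge2$. On this event, connectedness provides a set $A\subset\xi(\sigma)$ of at least $L/2$ sites whose first coordinate is at least $L/2$.

For $j\ge1$, consider the points on $A$ during $((2j-1)\sigma,2j\sigma]$ with window at least $2j\sigma$. All of them are hops of the cluster. By (2), their number is Poisson with mean at least $\lambda/j$, where $\lambda=\bar TL/6$.

With probability at least $p'$, the cluster of the first such point advances a distance $L$ within time $\sigma$. This makes $R\ge3L/2$. The $j$th trial thus succeeds with probability at least $\frac12p'\min(1,\lambda/j)$. Given $A$ the trials are independent, since they use the disjoint time intervals $((2j-1)\sigma,(2j+1)\sigma]$.

For an integer $v\ge1$, take $J=\lceil ve^{v/\lambda}\rceil$. Then $\sum_{j\le J}\min(1,\lambda/j)\ge v$. If $\lambda\ge v$ this follows from the first $v$ terms, and otherwise from the terms $v\le j\le J$. Also $2J+1\le5ve^{v/\lambda}$. Hence

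$$P\Big(R\big(5v\,e^{6v/(\bar TL)}\sigma\big)\ge\tfrac32L\Big)\ge p'\big(1-e^{-p'v/2}\big).$$

Choose $w$ so that $\sum_{j\ge1}e^{-pwj/4}\le\eta$. Iterate with $L=L_k$ and $v=w(k+1)$ at step $k$. By induction the probability stays above $p(1-\eta)\ge p/2$. Since $\sum_{k\ge0}(k+1)(2/3)^k=9$, the time after $k$ steps is at most $\sigma_k$. This proves (6).

**Descent.** We next bound the ages on scale $s_k$ by those on scale $s_{k+1}$. Let $B=\{y:|y|_\infty<L_k\}$ and $V=|B|\le(3L_k)^d$. Connectedness and (6) give $E|\xi(\sigma_k)\cap B|\ge pL_k/2$.

Divide $(t-s_k,t]$ into $s_k/2\sigma_k$ intervals of length $2\sigma_k$. In the first half of each, look for the first point in $x+B$ with window at least $4s_{k+1}$. By (2), the number of such points is Poisson with mean at least

$$\mu=\frac{V\sigma_k\bar T}{5s_{k+1}}\le1 .$$

So one exists with probability at least $\mu/2$.

Call this point *successful* if its cluster renews $x$ within time $\sigma_k$. Its position is uniform in $x+B$, so this has conditional probability $E|\xi(\sigma_k)\cap B|/V\ge pL_k/2V$. The intervals are independent, and

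$$5\le s_{k+1}/s_k\le10w(k+1)(3/2)^d .$$

The probability that no point is successful is therefore at most

$$\exp\Big(-\frac{p\bar TL_ks_k}{40\,s_{k+1}}\Big)\le\epsilon_k:=\exp\Big(-\frac{c\bar T(3/2)^k}{k+1}\Big),\qquad c=\frac{p}{400\,w\,(3/2)^d}.$$

Otherwise, let $y$ be the site of the first successful point. It is determined by the points after $t-s_k$, so it is independent of the ages at time $t-s_k$. If $a_y(t-s_k)\le3s_{k+1}$, the window of this point is at least the age of its site. The point is then a hop, and $a_x(t)\le s_k$. Hence, for $t\ge s_k$,

$$P(a_x(t)>s_k)\le\epsilon_k+\max_{|y-x|_\infty<L_k}P\big(a_y(t-s_k)>3s_{k+1}\big).$$

Iterate this inequality from index $k$ to index $l$. The total displacement is at most $3L_l$, and the total time subtracted is at most $2s_l$. The final time therefore lies in $[s_l,3s_{l+1})$. At that time, any site renewed by time $s_l$ has age below $3s_{l+1}$. This proves (7). ∎

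## Appendix C. Derivation of (13)

**Reduction to a finite box.** Take $\Lambda=e^{b/T}$ with $\beta_2<b<b_c$, and define sources as in section 3.2. For small $T$ we have $t_2\le\Lambda$, so every source point before $t_2$ is a hop. The hops before $t_2$ are then exactly those in the short clusters of the sources. On average there are at most $1+T$ sources per site.

By translation invariance, the mean number of hops at a given site that lie in short clusters of size above $m$ is at most $(1+T)E[n^\Lambda;n^\Lambda>m]$. Lemma 3 makes this small, uniformly for small $T$. Every other hop lies within distance $m$ of its source.

This has two consequences. First, the number of hops at a site is uniformly integrable as $T\to0$. Second, deleting all points outside a box $Q$ changes the left-hand sides of (13) by amounts that vanish as $Q\uparrow\mathbb Z^d$, uniformly for small $T$.

**The limit in a box.** In $Q$, Lemma 1 replaces the dynamics by the Bak–Sneppen dynamics, and the times $t_i$ by the levels $\beta_i$. Whenever all barriers first exceed $b$, they are independent with law $b+\mathrm{Exp}(1)$. So, as $b$ increases, each site $y\in Q$ starts at rate one an independent $b$-avalanche confined to $Q$, with range $\xi_b^Q(y)$.

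The number of these avalanches that meet $A$ between levels $\beta_1$ and $\beta_2$ is Poisson with mean

$$\int_{\beta_1}^{\beta_2}\sum_{y\in Q}P\big(\xi_b^Q(y)\cap A\ne\emptyset\big)\,db .$$

Each term is at most $P((y+\xi_b)\cap A\ne\emptyset)$. Indeed, deleting points can only shrink a cluster at $T>0$, and the inequality passes to the limit by Lemma 1. Each term also converges to this bound as $Q\uparrow\mathbb Z^d$, since $\xi_b$ is almost surely finite. The sum therefore converges to $E|A-\xi_b|\le|A|\chi(b)$, which proves the first limit in (13).

Apply the same domination and convergence to the number of hops that an avalanche started at $y$ makes at the origin. Summed over $y$, the limiting mean is $D(b)$. Together with uniform integrability, this proves the second limit. ∎

## References

[1] J.-P. Bouchaud, *J. Phys. I France* **2** (1992) 1705.

[2] D. Head, Zero-temperature criticality in a simple glass model, *J. Phys. A* **33** (2000) 465; cond-mat/9908067.

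[3] P. Bak and K. Sneppen, *Phys. Rev. Lett.* **71** (1993) 4083.

[4] K. Sneppen, *Physica A* **221** (1995) 168.

[5] M. Vergeles, *Phys. Rev. Lett.* **75** (1995) 1969.

[6] D. Head, Temperature scaling, glassiness and stationarity in the Bak–Sneppen model, cond-mat/9910207.

[7] R. Meester and D. Znamenski, *Ann. Probab.* **31** (2003) 1986.

[8] R. Meester and D. Znamenski, *Commun. Math. Phys.* **246** (2004) 63.

[9] O. Hénard, Avalanche sharpness and the stationary state of the Bak–Sneppen model on $\mathbb Z^d$, arXiv:2611.21862 (2026).

[10] T. E. Harris, *Ann. Probab.* **6** (1978) 355.

[11] L. R. Fontes, T. S. Mountford and M. E. Vares, *Stoch. Proc. Appl.* **130** (2020) 1103.

[12] M. Paczuski, S. Maslov and P. Bak, *Phys. Rev. E* **53** (1996) 414.

[13] S. Maslov, *Phys. Rev. Lett.* **77** (1996) 1182.

[14] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), chapter 20.

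[15] S. Boettcher and M. Paczuski, *Phys. Rev. Lett.* **79** (1997) 889.
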